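\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An elementary proof of existence, uniqueness and monotonicity for swarm equilibria with Newtonian repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quote}
{\small We revisit the equilibria of the aggregation equation $\rho_t-\nabla\cdot(\rho\nabla K\ast\rho)=0$ in $\mathbb{R}^n$, with Newtonian repulsion and attraction $|x|^q/q$, $q>2-n$. By a theorem of Fetecau and Huang, each mass determines exactly one equilibrium supported on a centred ball, and its density is radial, decreasing for $q<2$ and increasing for $q>2$. We give a short, self-contained proof that uses neither the Krein--Rutman theorem nor the method of moving planes. The equilibrium is constructed inside a cone of radial functions, and for $q<2$ it is monotone by construction. For $q>2$ it is increasing because it is subharmonic, except when $n=1$ and $2<q<3$, where we write its derivative as a series of nonnegative terms. The monotonicity obtained is strict.}
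\end{quote}

\section{Introduction}
\label{sect:intro}

The aggregation equation
\begin{equation}
\label{eq:aggre}
\rho_t-\nabla\cdot(\rho\nabla K\ast\rho)=0
\end{equation}
describes a population of density $\rho$ in $\mathbb{R}^n$ whose members interact in pairs through a potential $K$. It is a standard continuum model of swarming, and its biological background can be found in \cite{MK,TBL}. To resemble a real swarm, an equilibrium should have bounded density and a well-defined edge.

Fetecau, Huang and Kolokolnikov \cite{FHK} obtained such equilibria for the potentials
\begin{equation}
\label{eq:kernel}
K(x)=\phi(x)+\frac1q|x|^q,\qquad -\Delta\phi=\delta,
\end{equation}
with $q\geq2$, where $\phi$ is the Newtonian potential. Fetecau and Huang \cite{FH} then treated all $q>2-n$, with $|x|^q/q$ read as $\ln|x|$ when $q=0$. Their main result \cite[Theorems 3.1 and 3.2]{FH} has two parts. First, there is exactly one steady state of given mass supported on a ball centred at the origin, and the radius depends only on $n$ and $q$. Second, this state is radial, and is decreasing for $q<2$ and increasing for $q>2$. For the first part they approximate an integral operator by operators with continuous kernels and apply the Krein--Rutman theorem. For the second they use moving planes in the integral form of Chen, Li and Ou \cite{CLO}. We know of no other proof for the full range of exponents.

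Our aim is (i) to obtain both parts by elementary means and (ii) to give a complete argument for the monotonicity when $q>2$, a case that is only sketched in \cite{FH}. The simplification comes from reversing the order of the steps. Instead of producing an eigenfunction and then investigating its shape, we look for it among functions that are already radial, and already nonincreasing if $q<2$. A few lines show that there is no other nonnegative eigenfunction, so no separate symmetry theorem is needed.

Several of our ingredients come from earlier work. The reduction to an eigenvalue problem on the unit ball is that of \cite{FHK,FH}, and the two facts about the velocity field used in Proposition~\ref{prop:reduce} can be found in Shu and Tadmor \cite{ST}. The existence argument is the Collatz--Wielandt proof of Perron's theorem for matrices \cite{Collatz,Wielandt}, carried out in a smaller cone. It is classical that convolution preserves radially decreasing functions, and Bertozzi, Garnett and Laurent \cite{BGL} used this for the kernel that appears here; we prove it with the reflection identity of \cite{CLO,FH}. The closest precedent for building monotonicity into the eigenvalue problem is the work of Burger, Di Francesco and Franek \cite{BDF} on aggregation with quadratic diffusion, extended to higher dimensions by Kaib \cite{Kaib}. They apply the Krein--Rutman theorem to a differentiated equation. We also differentiate the equation when $n=1$ and $2<q<3$, but the resulting operator has the unfavourable sign, and we overcome this by a direct estimate.

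Section~\ref{sect:integral} derives the eigenvalue problem and records three properties of its operator. Existence, uniqueness and radial symmetry are proved in Section~\ref{subsect:exist}, and monotonicity in Section~\ref{subsect:monotone}. No result from the papers cited above is assumed.

\section{Steady states and the integral operator}
\label{sect:integral}

Fix $n\geq1$ and $q>2-n$, and put
\[
s=q-2>-n,\qquad \alpha=n+s>0 .
\]
Let $B_R$ be the closed ball of radius $R$ about the origin, and $B=B_1$. Functions on $B$ are extended by zero in convolutions, and functions that agree almost everywhere are identified. In one dimension, radial means even.

A \emph{steady state} is a bounded, compactly supported $\bar\rho\geq0$ of positive mass such that $\nabla\cdot(\bar\rho\nabla K\ast\bar\rho)=0$ in the sense of distributions. It is \emph{supported on} $B_R$ if its support equals $B_R$.\footnote{This is the setting of both theorems in \cite{FH}, where the equilibrium satisfies the integral equation at every point of the ball.} For bounded $h$ on $B$, define
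\[
Th(x)=\int_B|x-y|^s\,h(y)\,dy,\qquad x\in B .
\]

\begin{prop}
\label{prop:reduce}
Let $h\geq0$ be bounded, with support $B$, and let $\bar\rho(x)=h(x/R)$. If $\bar\rho$ is a steady state of \eqref{eq:aggre}--\eqref{eq:kernel}, then
\begin{equation}
\label{eq:evp}
Th=\frac{1}{\alpha R^{\alpha}}\,h\qquad\text{a.e. in }B .
\end{equation}
The converse holds if $h$ is radial.
\end{prop}

\begin{proof}
The potential $U=K\ast\bar\rho$ is $C^1$, since $K$ and $\nabla K$ are locally integrable. In the sense of distributions $\Delta K=-\delta+\alpha|x|^s$, so
\[
\Delta U=-\bar\rho+\alpha\,|\cdot|^s\ast\bar\rho .
\]
After rescaling, \eqref{eq:evp} therefore says exactly that $U$ is harmonic inside $B_R$.

Suppose that $\bar\rho$ is steady. Since $\bar\rho\nabla U$ is bounded and compactly supported, we may test the equation with $U$, which gives $\int\bar\rho\,|\nabla U|^2=0$. By continuity $\nabla U=0$ on the support $B_R$, so $U$ is harmonic inside it. Conversely, if $U$ is radial and harmonic inside $B_R$, it is constant there by the mean value property, and $\bar\rho\nabla U=0$.
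\end{proof}

Let $\mathcal{C}$ be the cone of continuous, nonnegative, radial functions on $B$, which for $s<0$ are also required to be nonincreasing in $|x|$. It contains the constant $1$ and is closed under uniform limits.

\begin{prop}
\label{prop:T}
The operator $T$ has the following properties.

{\rm(a)} The functions $Th$ with $\|h\|_\infty\leq1$ are uniformly bounded and equicontinuous.

{\rm(b)} If $h\geq0$ and $h\neq0$, then $Th>0$ at every point of $B$.

{\rm(c)} $T$ maps $\mathcal{C}$ into itself. If $s<0$ and $h\in\mathcal{C}$ is positive on $B$, then $Th$ is strictly decreasing in $|x|$.
\end{prop}

\begin{proof}
On $B$ we have $Th=k\ast h$, where $k(z)=|z|^s\mathbf{1}_{\{|z|\leq2\}}$ is integrable. So (a) follows from the continuity of translation in $L^1$. Part (b) holds because the kernel is positive for $y\neq x$.

As $T$ commutes with orthogonal maps, only the case $s<0$ of (c) remains. Take $|x|<|x'|\leq1$. Let $y\mapsto y'$ be the reflection that exchanges $x$ and $x'$, and let $H$ be the open half-space of points closer to $x$ than to $x'$. Pairing $y$ with $y'$ gives
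\[
Th(x)-Th(x')=\int_H\bigl(|x-y|^s-|x'-y|^s\bigr)\bigl(h(y)-h(y')\bigr)\,dy .
\]
The first factor is positive. The second is nonnegative, because $0\in H$ implies $|y|<|y'|$ for $y\in H$. If $h>0$ on $B$, the second factor is positive on the nonempty open set $\{y\in H:|y|<1<|y'|\}$.
\end{proof}

\section{Radial equilibria}
\label{sect:equilibria}

We now solve \eqref{eq:evp} in $\mathcal{C}$ and determine the shape of the solution. The two theorems below contain Theorems 3.1 and 3.2 of \cite{FH}, respectively.

\subsection{Existence, uniqueness and symmetry}
\label{subsect:exist}

Our candidate for the eigenvalue is
\[
\lambda=\sup\bigl\{\mu\geq0:\ Th\geq\mu h\ \text{ for some }h\in\mathcal{C}\setminus\{0\}\bigr\}.
\]
It satisfies
\begin{equation}
\label{eq:lambda}
0<\min_B T1\leq\lambda\leq\max_B T1 .
\end{equation}
For the lower bound take $h=1$. For the upper bound evaluate $Th\geq\mu h$ at a maximum point of $h$.

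\begin{thm}
\label{thm:exist}
Let $q>2-n$ and $M>0$. Among all steady states of \eqref{eq:aggre}--\eqref{eq:kernel} supported on balls centred at the origin, exactly one has mass $M$. The radius of its support is $R=(\alpha\lambda)^{-1/\alpha}$, which depends only on $n$ and $q$. It is radial, and is continuous and positive on $B_R$.
\end{thm}

\begin{proof}
\emph{Existence.} Choose $\mu_j\to\lambda$ and $h_j\in\mathcal{C}$ with $\max h_j=1$ and $Th_j\geq\mu_jh_j$. The functions $u_j=Th_j$ lie in $\mathcal{C}$ and satisfy $Tu_j\geq\mu_ju_j$ and $\max u_j\geq\mu_j$. By Proposition~\ref{prop:T}(a) and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to some $u\in\mathcal{C}\setminus\{0\}$ with $Tu\geq\lambda u$.

If $Tu\neq\lambda u$, then $T(Tu-\lambda u)$ has a positive minimum on $B$. Hence $T(Tu)\geq(\lambda+\epsilon)Tu$ for some $\epsilon>0$, contrary to the definition of $\lambda$. Thus
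\begin{equation}
\label{eq:u}
Tu=\lambda u,\qquad u\in\mathcal{C},\qquad u>0\ \text{ on }B .
\end{equation}
By Proposition~\ref{prop:reduce}, every positive multiple of $u(x/R)$ with $R=(\alpha\lambda)^{-1/\alpha}$ is a steady state. Exactly one multiple has mass $M$.

\emph{Uniqueness.} Let $h(x/r)$ be any steady state supported on a ball $B_r$. Then $Th=\mu h$ with $\mu=(\alpha r^\alpha)^{-1}$, so $h$ is continuous and positive on $B$ by Proposition~\ref{prop:T}. Since the kernel is symmetric,
\[
\mu\int_B hu=\int_B u\,Th=\int_B h\,Tu=\lambda\int_B hu .
\]
Hence $\mu=\lambda$ and $r=R$. Put $t=\min_B h/u$. Then $h-tu\geq0$, and $T(h-tu)=\lambda(h-tu)$ vanishes at some point of $B$. Proposition~\ref{prop:T}(b) forces $h=tu$.
\end{proof}

\subsection{Monotonicity in the radial variable}
\label{subsect:monotone}

Every steady state supported on a ball is now known to be a rescaled multiple of the function $u$ in \eqref{eq:u}, so it is enough to examine $u$.

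\begin{thm}
\label{thm:monotone}
A steady state of \eqref{eq:aggre}--\eqref{eq:kernel} supported on $B_R$ is radial. As a function of $|x|\in[0,R]$ it is strictly decreasing if $2-n<q<2$, constant if $q=2$, and strictly increasing if $q>2$.
\end{thm}

\begin{proof}
\emph{Case (i): $s\leq0$.} If $s=0$, then $\lambda u=Tu$ is constant. If $s<0$, it is strictly decreasing by Proposition~\ref{prop:T}(c).

In the remaining cases $s>0$, so $\nabla|x|^s$ is locally integrable and $u=\lambda^{-1}\,|\cdot|^s\ast u$ is $C^1$ on $B$.

\medskip
\emph{Case (ii): $s>0$ and $n\geq2$, or $s\geq1$ and $n=1$.} The distribution $\Delta|x|^s$ is the positive, locally integrable function $s(s+n-2)|x|^{s-2}$, unless $n=s=1$, when it is $2\delta$. So $\Delta u$ is continuous and positive inside $B$. By the divergence theorem the radial derivative satisfies
\[
|\partial B_r|\,u'(r)=\int_{B_r}\Delta u>0,\qquad 0<r<1 .
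\]

\emph{Case (iii): $0<s<1$ and $n=1$.} By convexity and \eqref{eq:lambda},
\begin{equation}
\label{eq:T1}
T1(x)=\frac{(1+x)^{1+s}+(1-x)^{1+s}}{1+s}\geq\frac{2}{1+s},\qquad\text{so}\qquad\lambda\geq\frac{2}{1+s}.
\end{equation}
For $h\in C^1[-1,1]$, integration by parts gives
\begin{equation}
\label{eq:parts}
(Th)'(x)=h(-1)(1+x)^s-h(1)(1-x)^s+T(h')(x).
\end{equation}
From now on $0\leq x\leq1$. On odd functions $T$ acts as $-\lambda A$, where
\[
Aw(x)=\frac1\lambda\int_0^1\bigl((x+y)^s-|x-y|^s\bigr)\,w(y)\,dy .
\]
The bracket lies between $0$ and $(2y)^s$, because $t\mapsto t^s$ is increasing and subadditive. Thus $A$ preserves nonnegativity, and its norm on $C[0,1]$ is at most $2^s/((1+s)\lambda)<1$, by \eqref{eq:T1}. Taking $h=u$ in \eqref{eq:parts}, and using that $u'$ is odd, we get
\[
(I+A)u'=\frac{u(1)}{\lambda}\,g,\qquad g(x)=(1+x)^s-(1-x)^s .
\]
Since $(I+A)^{-1}=(I-A^2)^{-1}(I-A)$, this gives
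\begin{equation}
\label{eq:series}
u'=\frac{u(1)}{\lambda}\sum_{j=0}^\infty A^{2j}(g-Ag).
\end{equation}
So it suffices to show that $Ag<g$ on $(0,1]$.

We compare both sides with $\ell(x)=x$. For $0<x\leq1$,
\[
2sx<g(x)\leq2x .
\]
The first inequality holds because $g(0)=0$ and $g'>2s$ on $(0,1)$, by the strict convexity of $t^{s-1}$. The second holds because $(1+x)^s\leq1+x$ and $(1-x)^s\geq1-x$. Next, \eqref{eq:parts} with $h=\ell$, the concavity of $t^s$ and \eqref{eq:T1} yield
\[
\lambda\,(A\ell)'(x)=(1+x)^s+(1-x)^s-T1(x)\leq2-\frac{2}{1+s}=\frac{2s}{1+s}\leq s\lambda .
\]
As $A\ell(0)=0$, it follows that $A\ell\leq s\ell$. Therefore
\[
Ag\leq2A\ell\leq2s\ell<g\qquad\text{on }(0,1],
\]
and \eqref{eq:series} shows that $u'>0$ there.
\end{proof}

\smallskip
{\bf Remarks}

a. For $q>3$ the equilibrium is convex, as observed in \cite{FH}. Case (ii) replaces convexity by subharmonicity, which is available for all $q>2$ once $n\geq2$.

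b. Case (iii) cannot be reduced to the invariance of the cone of radially increasing functions. An even function of mass $2$ concentrated near $\pm1$ is mapped by $T$ to approximately $(1+x)^s+(1-x)^s$, which decreases on $[0,1]$ when $0<s<1$.

c. In \cite{FH} the case $q>2$ is attributed to the moving plane argument for $q<2$ with one sign reversed. We have not been able to carry out this reversal. The density is extended by zero, so the reversed comparison between the density and its reflection fails at points whose mirror image lies outside the ball. Cases (ii) and (iii) establish the stated conclusion without such a comparison.

\section{Discussion}
\label{sect:discussion}

We have recovered the existence, uniqueness, symmetry and monotonicity of equilibria supported on a ball, in every dimension and for every $q>2-n$. The Arzel\`a--Ascoli theorem takes the place of spectral theory, and symmetry is a by-product of uniqueness. The proof also gives strict monotonicity for $q\neq2$. In addition, Proposition~\ref{prop:reduce} confirms that the velocity of the constructed state vanishes on the ball, whereas the integral equation by itself only says that it is divergence free.

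The hypothesis that the support is a ball enters through \eqref{eq:evp} and the rotation invariance of $B$. Like the theorem of \cite{FH}, our results say nothing about steady states with other supports; for attraction close to quadratic, uniqueness without this hypothesis is studied in \cite{ST}. We have not addressed the well-posedness theory or the asymptotic expansions of \cite{FH}, nor the conjecture made there that these equilibria are global attractors.

\end{document}
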